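\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\vol}{vol}

\title[Higher rank lattice counting almost everywhere]{A short proof of an
almost-everywhere bound in the higher rank hyperbolic lattice counting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chatzakos, Dimakis and Katsivelos recently showed that, for almost all pairs of
base points, the error term in the lattice counting problem for $\SL(n,\Z)$,
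$n\geq 3$, is $O(T^{n(n-1)-\min\{n/2,2\}+\epsilon})$. We give a short proof
based on a Gaussian integral, Stirling's formula and Perron's formula. It
yields $O(T^{n(n-1)-n/2+\epsilon})$, which is the same bound for $n=3,4$ and a
stronger one for $n\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting}
Let $n\geq3$, $G=\SL(n,\R)$, $K=\mathrm{SO}(n)$ and $\Gamma=\SL(n,\Z)$, and
write $\|g\|$ for the Frobenius norm. Given $z,w\in G$, the higher rank
hyperbolic lattice counting problem concerns
\[
N_n(T;z,w)=\#\{\gamma\in\Gamma:\|z^{-1}\gamma w\|\leq T\}
\]
and the size of the error term
\[
E_n(T;z,w)=N_n(T;z,w)-c_nT^{n(n-1)},
\]
where
\[
c_n=\frac{\pi^{n^2/2}}
{\Gamma(\frac{n^2-n+2}{2})\Gamma(\frac n2)\zeta(2)\cdots\zeta(n)}.
\]
Duke--Rudnick--Sarnak \cite{DRS} obtained a power saving over the main term,
and Gorodnik--Nevo--Yehoshua \cite{GNY} enlarged it. Blomer and Lutsko
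\cite{BL} proved $E_n(T;z,w)\ll T^{n(n-1)-\delta_n+\epsilon}$ for all $z,w$,
with $\delta_3=1$, $\delta_4=6/5$ and $\delta_n=1+1/\sqrt2+O(1/n)$. More is
known if a null set of base points is discarded.

\begin{theorem}[Chatzakos--Dimakis--Katsivelos {\cite[Theorem 1.5]{CDK}}]
\label{thm:cdk}
If one of the points $z,w$ is fixed, then for almost every choice of the other
and all $\epsilon>0$,
\[
E_n(T;z,w)\ll_{n,z,w,\epsilon}T^{n(n-1)-\min\{n/2,2\}+\epsilon}
\qquad(T\to\infty).
\]
\end{theorem}

Their proof combines the analysis of \cite{BL} with the maximal estimate method
of Chatzakos--Dimakis \cite{CD}, which has since been developed further by
Voskou \cite{Vo}.

\subsection{Our result}
We prove the following statement, which contains Theorem \ref{thm:cdk}.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $w\in G$. There is a set $B_w\subset G$, whose complement has
Haar measure zero, such that
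\[
E_n(T;z,w)\ll_{n,z,w,\epsilon}T^{n(n-1)-n/2+\epsilon}
\]
for all $z\in B_w$, $\epsilon>0$ and $T\geq1$. The same bound holds for each
fixed $z$ and almost every $w$.
\end{theorem}

\begin{remark}
By \cite[Theorem 1.6]{CDK} we have $E_n(T;I_n,I_n)=\Omega(T^{n(n-1)-2})$. So
for $n\geq5$ the exceptional set cannot be removed, and a typical pair of
points has a smaller error term than $(I_n,I_n)$.
\end{remark}

\subsection{Strategy of proof}
We work with the Dirichlet series $\sum_\gamma\|z^{-1}\gamma w\|^{-s}$. Its
spectral coefficients are quotients of Gamma functions (Proposition
\ref{prop:gamma}). Stirling's formula shows that, on each line
$\Re s=\sigma>n(n-1)-n/2$, its nonconstant part is essentially bounded in mean
square over $z$ and $\Im s$ (Proposition \ref{prop:mean} and Lemma
\ref{lem:kernel}). By Fubini's theorem it is then of moderate size on this line
for almost every $z$. The radius enters Perron's formula only through the
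factor $T^s$, of modulus $T^\sigma$, so all radii are treated at once.

In particular we never estimate the spherical transform of a ball. That
estimate is the longest step of \cite{CDK}, and its range of validity is what
limits the saving there to $2$. We also need no maximal inequality, no
Borel--Cantelli argument, no Weyl law in unit balls, and neither Eisenstein
series nor the classification of the residual spectrum.

Several ingredients are borrowed. In rank one the Dirichlet series is due to
Huber \cite{Hu}. The Gamma quotient is a form of the archimedean
Godement--Jacquet integral \cite{GJ}. It occurs in \cite{DRS} and in the proof
of \cite[Lemma 3]{BL}, where Stirling's formula and the symmetry
\eqref{eq:sym} are also applied to it. Averaging over $z$ by orthogonality,
with $w$ fixed, is as in \cite{CD,CDK}. Passing from a mean square on a
vertical line to an almost sure bound is an idea from Helson's work on random
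Dirichlet series \cite{Hel}. The new step is to estimate the Gamma quotient in
mean square on one fixed line, before inverting the Mellin transform.

\subsection{AI declaration}
This note was written by an AI model. It has not been refereed.

\section{Background material}

\subsection{Notation}
Put
\[
d=n(n-1),\qquad b=d-\frac n2,\qquad m=\dim G/K=\frac d2+n-1 .
\]
Implied constants may depend on $n$. Write a real $n\times n$ matrix of
positive determinant as $Y=rg$ with $r>0$ and $g\in G$. We normalize Haar
measure on $G$ so that Lebesgue measure becomes
\begin{equation}\label{eq:haar}
dY=n\,r^{n^2-1}\,dr\,dg .
\end{equation}
Minkowski's formula (see \cite{Si}) then gives
$V:=\vol(\Gamma\backslash G)=\zeta(2)\cdots\zeta(n)$.

For an invertible matrix $Y$, let $a_1\geq\dots\geq a_n$ be its singular
values, and let $y_j(Y)$ be the distance from its $j$-th column to the span of
the preceding ones. The $y_j$ are the eigenvalues of the triangular factor in
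the Gram--Schmidt decomposition of $Y$. Hence
\begin{equation}\label{eq:ya}
a_n\leq y_j\leq a_1,\qquad y_1\cdots y_n=|\det Y|.
\end{equation}

\subsection{Spherical functions}
The facts in this paragraph can be found in \cite[Chapter IV]{He}. Let
$\rho_j=(n+1)/2-j$. For $\mu\in\C^n$ with $\sum_j\mu_j=0$, put
$|\mu|=\max_j|\mu_j|$ and
\[
\phi_\mu(g)=\int_K\prod_{j=1}^n y_j(gk)^{\mu_j-\rho_j}\,dk,
\qquad h_f(\mu)=\int_Gf(g)\phi_\mu(g)\,dg,
\]
where $K$ has mass one. Here $f$ belongs to the space
$\mathcal C=C_c(K\backslash G/K)$, on which convolution is commutative. In an
irreducible unitary representation $\pi$ of $G$, the $K$-fixed vectors form a
space of dimension at most one. If $v$ is a $K$-fixed unit vector, then
$\langle\pi(g)v,v\rangle=\phi_\mu(g)$ for some $\mu$, and
\begin{equation}\label{eq:sym}
(-\overline{\mu_1},\dots,-\overline{\mu_n})
\text{ is a permutation of }(\mu_1,\dots,\mu_n).
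\end{equation}
Let $\Lambda$ be the set of all $\mu$ that arise in this way from nontrivial
$\pi$.

The next lemma is the classical quantitative form of property (T); see
\cite[Chapter V]{HT} or \cite[Theorem 1.1]{Oh}. We recall its short proof.

\begin{lemma}\label{lem:decay}
For $\mu\in\Lambda$ and $0<\theta<1/2$ we have
$|\phi_\mu(g)|\ll_\theta(a_n/a_1)^\theta$.
\end{lemma}

\begin{proof}
We may take $g=\mathrm{diag}(a_1,\dots,a_n)$. Put $L=a_1/a_n$, and let $\pi$
and $v$ be as above. The matrices $I_n+xE_{12}+x'E_{n2}$ form a group
$U\cong\R^2$. Let $Q$ be the spectral measure of $\pi|_U$ on the dual plane. A
$U$-fixed vector is $G$-fixed by Moore's theorem \cite{Mo}, so $Q(\{0\})=0$.
Rotations in the $(1,n)$-plane normalize $U$ and fix $v$, so the measure
$\|Q(\cdot)v\|^2$ is rotation invariant. The axes therefore have mass zero, and
the sectors $S_c=\{(\xi,\xi'):c\leq|\xi/\xi'|<2c\}$ satisfy
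$\|Q(S_c)v\|^2\ll\min(c,1/c)$. Since $\pi(g)Q(S_c)=Q(S_{c/L})\pi(g)$, we get
\[
|\phi_\mu(g)|\leq\sum_{k\in\Z}\|Q(S_{2^k})v\|\,\|Q(S_{2^k/L})v\|
\ll L^{-1/2}(1+\log L).\qedhere
\]
\end{proof}

\subsection{The automorphic kernel}
Let $L^2_0$ be the space of right $K$-invariant functions of mean zero in
$L^2(\Gamma\backslash G)$. Each $f\in\mathcal C$ acts on it by
$(R_fF)(z)=\int_Gf(g)F(zg)\,dg$. Decompose the orthogonal complement of the
constants in $L^2(\Gamma\backslash G)$ as a direct integral of irreducible
representations \cite[\S7.4]{Fo}. This complement has no invariant vectors, so
almost none of the constituents is trivial. Taking $K$-fixed vectors, we obtain
a $\sigma$-finite measure space $(\Omega,d\omega)$, a measurable map
$\omega\mapsto\mu_\omega\in\Lambda$ and a unitary operator
$\F:L^2_0\to L^2(\Omega)$ with
\begin{equation}\label{eq:diag}
\F(R_fF)(\omega)=h_f(\mu_\omega)\,\F F(\omega).
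\end{equation}

Fix $w\in G$ from now on. For $f\in\mathcal C$ put
\[
P_f(z)=\sum_{\gamma\in\Gamma}f(z^{-1}\gamma w),\qquad
P_f^0=P_f-\frac1V\int_Gf(g)\,dg .
\]
The function $P_f$ is continuous and compactly supported on
$\Gamma\backslash G$, and its integral is $\int_Gf$. Thus $P_f^0\in L^2_0$. We
need only the following weak form of the pre-trace formula and of Weyl's law.

\begin{lemma}\label{lem:kernel}
There is a measurable function $\eta$ on $\Omega$ such that
$\F P_f^0(\omega)=h_f(\mu_\omega)\eta(\omega)$ for every $f\in\mathcal C$, and
\begin{equation}\label{eq:weyl}
\int_{|\mu_\omega|\leq M}|\eta(\omega)|^2\,d\omega\ll_w M^m\qquad(M\geq1).
\end{equation}
\end{lemma}

\begin{proof}
For an integer $M\geq1$ let
$\psi_M(g)=\max(0,\,1-8n^2M\max_j|\log a_j|)$. This is a bump function of width
$\asymp1/M$ on $G/K$, so $\int_G\psi_M\asymp M^{-m}$. If $|\mu|\leq M$, then
\eqref{eq:ya} gives $|\phi_\mu-1|\leq1/2$ on its support. Hence
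\begin{equation}\label{eq:lower}
|h_{\psi_M}(\mu)|\gg M^{-m}\qquad(|\mu|\leq M).
\end{equation}
For $f,\psi\in\mathcal C$ we have
$R_\psi P_f^0=P^0_{\psi*f}=P^0_{f*\psi}=R_fP_\psi^0$, so
$h_\psi\,\F P_f^0=h_f\,\F P_\psi^0$ by \eqref{eq:diag}. It follows that the
quotients $\F P^0_{\psi_M}/h_{\psi_M}$, defined on the sets
$\{|\mu_\omega|\leq M\}$, agree almost everywhere. They define a function
$\eta$ with the first property.

If $\gamma$ and $\gamma'$ both contribute to $P_{\psi_M}(z)$, then
$w^{-1}\gamma^{-1}\gamma'w$ lies in a fixed compact set. So
$0\leq P_{\psi_M}\ll_w1$, and
\[
\|P^0_{\psi_M}\|_2^2\leq\|P_{\psi_M}\|_2^2\ll_w\int_G\psi_M\ll M^{-m}.
\]
Together with \eqref{eq:lower} this proves \eqref{eq:weyl}.
\end{proof}

\section{The spherical transform of a power of the norm}

\subsection{An exact formula}
For $s\in\C$ write $u=(s-d/2)/(2n)$, and define
\[
H(s,\mu)=\frac{\pi^{n^2/2}}{n\prod_{j=1}^n\Gamma(j/2)}\cdot
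\frac{\prod_{j=1}^n\Gamma(u+\mu_j/2)}{\Gamma(s/2)} .
\]

\begin{proposition}\label{prop:gamma}
If $\Re(2u+\mu_j)>0$ for all $j$, then
\[
\int_G\|g\|^{-s}\phi_\mu(g)\,dg
=\int_G\|g\|^{-s}\prod_{j=1}^n y_j(g)^{\mu_j-\rho_j}\,dg=H(s,\mu),
\]
and both integrals converge absolutely.
\end{proposition}

\begin{proof}
The first equality holds because $\|gk\|=\|g\|$. For the second, put
$\lambda_j=\mu_j-\rho_j+s/n-n$ and consider
\[
J=\int_{\det Y>0}e^{-\|Y\|^2}\prod_{j=1}^ny_j(Y)^{\lambda_j}\,dY .
\]
For a subspace $W\subset\R^n$ of codimension $k$, and $\Re\lambda>-k$, polar
coordinates in $W^\perp$ give
\[
\int_{\R^n}e^{-\|v\|^2}\mathrm{dist}(v,W)^\lambda\,dv
=\pi^{n/2}\,\frac{\Gamma((k+\lambda)/2)}{\Gamma(k/2)} .
\]
Apply this to each column of $Y$, starting with the last. For the $j$-th column
$k=n+1-j$ and $k+\lambda_j=2u+\mu_j$. The condition $\det Y>0$ halves the
integral, so
\[
J=\frac{\pi^{n^2/2}}2\prod_{j=1}^n\frac{\Gamma(u+\mu_j/2)}{\Gamma(j/2)} .
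\]
On the other hand, $\sum_j\lambda_j=s-n^2$, and the hypothesis implies
$\Re s>0$. Using \eqref{eq:haar} and \eqref{eq:ya} and integrating over $r$, we
find
\[
J=\frac n2\,\Gamma(s/2)\int_G\|g\|^{-s}\prod_{j=1}^ny_j(g)^{\mu_j-\rho_j}\,dg .
\]
The same computation with $\Re s$ and $\Re\mu$ gives absolute convergence.
\end{proof}

\subsection{Nonconstant components}
The formula turns Lemma \ref{lem:decay} into a bound for $\Re\mu$. For the
automorphic spectrum this bound is \cite[Proposition 3.1]{CDK}.

\begin{proposition}\label{prop:gap}
Let $\mu\in\Lambda$. For $\Re s>b$ the integral
$\int_G\|g\|^{-s}\phi_\mu(g)\,dg$ converges absolutely and equals $H(s,\mu)$.
Moreover $|\Re\mu_j|\leq(n-2)/2$ for all $j$.
\end{proposition}

\begin{proof}
Given $\sigma>b$, choose $0<\theta<1/2$ with $\sigma>d-n\theta$. By Lemma
\ref{lem:decay} and \eqref{eq:ya},
\[
\|g\|^{-\sigma}|\phi_\mu(g)|\ll\|g\|^{-\sigma-\theta}y_n(g)^\theta .
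\]
The right side is the second integrand of Proposition \ref{prop:gamma} for
$s=\sigma+\theta$ and the parameter $\mu'_j=\rho_j-\theta/n+\theta\delta_{jn}$.
It is integrable, since $2u+\mu_j'=\sigma/n-(j-1)+\theta\delta_{jn}>0$.

Our integral is therefore holomorphic for $\Re s>b$. It equals $H(s,\mu)$ when
$\Re s$ is large, and hence on this whole half-plane. The factor
$\Gamma(u+\mu_j/2)$ has a pole at $s=d/2-n\mu_j$, and no factor of $H$ vanishes
for $\Re s>0$. Thus $d/2-n\Re\mu_j\leq b$, that is, $\Re\mu_j\geq-(n-2)/2$. The
upper bound follows from \eqref{eq:sym}.
\end{proof}

\subsection{The mean square on a vertical line}
The following estimate is the main step of the proof.

\begin{proposition}\label{prop:mean}
Let $\sigma>b$ and $\epsilon>0$. Uniformly for $\mu\in\Lambda$,
\[
\int_\R\frac{|H(\sigma+it,\mu)|^2}{(1+|t|)^{1+\epsilon}}\,dt
\ll_{\sigma,\epsilon}(1+|\mu|)^{-m-\epsilon}.
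\]
\end{proposition}

\begin{proof}
For $s=\sigma+it$ write $u=\alpha+ix$. Then $\alpha>(n-2)/4$, $t=2nx$ and
$s/2=nu+d/4$. Put $x_j=x+\Im\mu_j/2$, so that $\sum_jx_j=nx$, and let
\[
R=1+\sum_{j=1}^n|x_j|,\qquad \Delta=\sum_{j=1}^n|x_j|-n|x|\geq0 .
\]
By Proposition \ref{prop:gap}, the numbers $\alpha+\Re\mu_j/2$ lie in a fixed
compact subset of $(0,\infty)$. For $a$ in such a set and all real $y$,
Stirling's formula gives $|\Gamma(a+iy)|^2\asymp(1+|y|)^{2a-1}e^{-\pi|y|}$.
Hence
\[
|H(s,\mu)|^2\asymp(1+|x|)^{1-d/2-2n\alpha}\,e^{-\pi\Delta}
\prod_{j=1}^n(1+|x_j|)^{2\alpha-1+\Re\mu_j}.
\]
The permutation in \eqref{eq:sym} preserves $x_j$ and changes the sign of
$\Re\mu_j$, so $\prod_j(1+|x_j|)^{\Re\mu_j}=1$. Also
$R\leq n(1+|x|)(1+\Delta)$, so $(1+|x|)^{-A}e^{-\pi\Delta}\ll_AR^{-A}$ for every
$A>0$. Taking $A=d/2+2n\alpha+\epsilon$, we obtain
\begin{equation}\label{eq:point}
\frac{|H(s,\mu)|^2}{(1+|t|)^{1+\epsilon}}\ll
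R^{-m-1-\epsilon}\prod_{j=1}^n\Big(\frac{1+|x_j|}R\Big)^{2\alpha-1}.
\end{equation}

Let $\kappa=(n-1)\max(0,1-2\alpha)$. If $n\geq4$, then $\alpha>1/2$ and
$\kappa=0$. If $n=3$, then $\alpha>1/4$ and $\kappa<1$. All the quotients
$(1+|x_j|)/R$ are at most $1$, and the largest is at least $1/n$. So the
product in \eqref{eq:point} is $\ll\sum_j(R/|x_j|)^\kappa$.

Finally, $|\Im\mu_k|=2|x_k-x|\leq4R$ for all $k$, and $\Re\mu$ is bounded.
Hence $R\gg1+|\mu|+|x_j|$ for each $j$. Using $y=x_j$ as the variable in the
$j$-th term, we bound the integral of \eqref{eq:point} by a constant times
\[
\int_\R(1+|\mu|+|y|)^{\kappa-m-1-\epsilon}\,|y|^{-\kappa}\,dy
\ll(1+|\mu|)^{-m-\epsilon}.\qedhere
\]
\end{proof}

\section{The almost-everywhere bound}

Fix $0<\epsilon<1$ and $\sigma=b+\epsilon$, so that $\sigma<d$. We write
$s=\sigma+it$ and use the finite measure $d\nu=(1+|t|)^{-1-\epsilon}dt$ on
$\R$.

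\subsection{Perron's formula}
Let $f_T(g)=\max(0,\log(T/\|g\|))$. This function lies in $\mathcal C$, and its
kernel is the Riesz mean
\[
S(T;z):=P_{f_T}(z)=\int_0^TN_n(y;z,w)\,\frac{dy}y .
\]

\begin{proposition}\label{prop:perron}
For almost every $z$ there is a function $Z_z\in L^1(\nu)$ such that, for all
$T>0$,
\begin{equation}\label{eq:perron}
S(T;z)=\frac{c_n}d\,T^d+\frac1{2\pi}\int_\R Z_z(t)\,\frac{T^s}{s^2}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
We have $f_T(g)=\frac1{2\pi}\int_\R\|g\|^{-s}T^ss^{-2}\,dt$, and likewise on
any vertical line in the right half-plane. Proposition \ref{prop:gap} and
Fubini's theorem give
\begin{equation}\label{eq:hT}
h_{f_T}(\mu)=\frac1{2\pi}\int_\R H(s,\mu)\,\frac{T^s}{s^2}\,dt
\qquad(\mu\in\Lambda).
\end{equation}
By Proposition \ref{prop:mean} and a dyadic summation of \eqref{eq:weyl},
\[
\int_\Omega\int_\R|H(s,\mu_\omega)\eta(\omega)|^2\,d\nu\,d\omega
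\ll\int_\Omega\frac{|\eta(\omega)|^2}{(1+|\mu_\omega|)^{m+\epsilon}}\,d\omega
<\infty .
\]
Applying $\F^{-1}$ to $H(s,\mu_\omega)\eta(\omega)$ in the variable $\omega$
therefore gives a function $Z^0(t,z)\in L^2(\R\times\Gamma\backslash G,
d\nu\,dz)$. For almost every $z$ we have
$Z^0(\cdot,z)\in L^2(\nu)\subset L^1(\nu)$.

The measure $T^ss^{-2}dt$ is a bounded function times $d\nu$, so integration
against it commutes with $\F^{-1}$. By Lemma \ref{lem:kernel} and
\eqref{eq:hT}, for each $T$ and almost every $z$,
\begin{equation}\label{eq:nonconst}
P^0_{f_T}(z)=\frac1{2\pi}\int_\R Z^0(t,z)\,\frac{T^s}{s^2}\,dt .
\end{equation}
Outside a single null set this holds for all rational $T>0$. Both sides are
continuous in $T$, so it then holds for all $T>0$.

It remains to add the constant term. Since $\phi_\rho=1$, Proposition
\ref{prop:gamma} gives
\[
\int_Gf_T(g)\,dg=\frac1{2\pi i}\int_{\Re s=d+1}H(s,\rho)\,\frac{T^s}{s^2}\,ds .
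\]
The numerator of $H(s,\rho)$ is $\prod_{j=0}^{n-1}\Gamma(\frac s{2n}-\frac j2)$.
Its only pole with $\Re s>d-n$ is a simple pole at $s=d$, and
\[
\mathop{\mathrm{Res}}_{s=d}H(s,\rho)
=\frac{2\pi^{n^2/2}}{\Gamma(n/2)\Gamma(d/2)}=d\,c_nV .
\]
By Stirling's formula, $H(s,\rho)\ll|\Im s|^{-m/2}$ for
$\sigma\leq\Re s\leq d+1$ and $|\Im s|\geq1$. We move the line to
$\Re s=\sigma$, divide by $V$ and add \eqref{eq:nonconst}. This gives
\eqref{eq:perron} with $Z_z(t)=Z^0(t,z)+H(\sigma+it,\rho)/V$.
\end{proof}

\subsection{Unsmoothing and the proof of Theorem \ref{thm:main}}
Let $z$ be as in Proposition \ref{prop:perron}, let $T\geq1$, and let $\delta$
be real with $0<|\delta|\leq1$. By \eqref{eq:perron},
\[
\frac{S(Te^\delta;z)-S(T;z)}\delta
=c_nT^d\,\frac{e^{d\delta}-1}{d\delta}
+\frac1{2\pi}\int_\R Z_z(t)\,T^s\,\frac{e^{\delta s}-1}{\delta s^2}\,dt .
\]
Since $|e^{\delta s}-1|\ll\min(1,|\delta s|)\leq|\delta s|^{1-\epsilon}$, the
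right side equals
\[
c_nT^d+O\big(|\delta|T^d+|\delta|^{-\epsilon}T^\sigma\|Z_z\|_{L^1(\nu)}\big).
\]
The left side is an average of the nondecreasing function $N_n(y;z,w)$ over $y$
between $T$ and $Te^\delta$. It is therefore at least $N_n(T;z,w)$ if
$\delta>0$, and at most $N_n(T;z,w)$ if $\delta<0$. The two choices
$\delta=\pm T^{-n/2}$ give
\[
E_n(T;z,w)\ll_{z,w,\epsilon}T^{\,b+(1+n/2)\epsilon}\qquad(T\geq1).
\]
Let $B_w$ be the preimage in $G$ of the intersection of the sets of full
measure obtained for $\epsilon=1/2,1/3,\dots$. This proves the first assertion.

For the second, transposition preserves both $\Gamma$ and the norm, so
\[
N_n(T;z,w)=N_n\big(T;(w^{\top})^{-1},(z^{\top})^{-1}\big).
\]
The automorphism $g\mapsto(g^\top)^{-1}$ preserves null sets, so the second
assertion follows from the first. \qed

\begin{remark}
The arithmetic of $\SL(n,\Z)$ entered only through the value of $V$. Theorem
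\ref{thm:main} therefore holds for every lattice $\Gamma'\subset G$, with $c_n$
replaced by $c_nV/\vol(\Gamma'\backslash G)$. For the second assertion one
applies the first to the transposed lattice.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} V. Blomer and C. Lutsko, \emph{Hyperbolic lattice point counting
in unbounded rank}, J. Reine Angew. Math. \textbf{812} (2024);
arXiv:2309.00522.

\bibitem{CD} D. Chatzakos and P. Dimakis, \emph{Square root cancellation in the
hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.

\bibitem{CDK} D. Chatzakos, P. Dimakis and C. Katsivelos, \emph{Pointwise
improvement of the error term in the higher rank hyperbolic lattice counting
problem}, arXiv:2610.16668.

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer
points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993),
143--179.

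\bibitem{Fo} G. B. Folland, \emph{A course in abstract harmonic analysis}, CRC
Press, 1995.

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple
algebras}, Lecture Notes in Math. \textbf{260}, Springer, 1972.

\bibitem{GNY} A. Gorodnik, A. Nevo and G. Yehoshua, \emph{Counting lattice
points in norm balls on higher rank simple Lie groups}, Math. Res. Lett.
\textbf{24} (2017), 1285--1306.

\bibitem{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press,
1984.

\bibitem{Hel} H. Helson, \emph{Compact groups and Dirichlet series}, Ark. Mat.
\textbf{8} (1969), 139--143.

\bibitem{HT} R. Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis},
Springer, 1992.

\bibitem{Hu} H. Huber, \emph{Zur analytischen Theorie hyperbolischer Raumformen
und Bewegungsgruppen}, Math. Ann. \textbf{138} (1959), 1--26.

\bibitem{Mo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces},
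Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of
unitary representations and applications to Kazhdan constants}, Duke Math. J.
\textbf{113} (2002), 133--192.

\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers},
Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{Vo} M. Voskou, \emph{Square-root cancellation in three hyperbolic
counting problems via maximal estimates}, arXiv:2611.26738.

\end{thebibliography}

\end{document}
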